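\documentclass[letterpaper,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ch}{M_{\text{Ch}}}
\newcommand{\Mm}{M_{\max}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Generalized Uncertainty Principle, General Relativity, and White Dwarfs:\\ The Critical Parameter for the Chandrasekhar Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Newtonian gravity, a generalized uncertainty principle with any positive parameter $\alpha$ allows white dwarfs of unbounded mass, and this has been taken as evidence that $\alpha<0$. We prove that in general relativity all static spherical white dwarfs, of every central density, obey the Chandrasekhar limit if and only if $\alpha\leqslant\alpha_c$, where $1.7\times10^{38}<\alpha_c<2.5\times10^{38}$. Above $\alpha_c$ the maximum mass is still finite, but there are super-Chandrasekhar stars with no growing radial mode. The threshold lies more than twenty times below the one found numerically from the first turning point of the mass. We also prove that the limit survives any deformation of the density of states that is mild below about $1$~GeV, whatever its form at higher momenta.
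\end{abstract}

\maketitle

\section{Introduction: Minimal Length and the Chandrasekhar Limit}

Many arguments that combine gravity with quantum mechanics point to a smallest resolvable length \cite{maggiore,hossenfelder}. A common model is the generalized uncertainty principle (GUP)
\begin{equation}
\Delta x\,\Delta p\geqslant\frac12\left[1+\alpha(\Delta p)^2\right],
\end{equation}
which follows from $[\hat x_i,\hat p_j]=i\delta_{ij}(1+\alpha\hat p^2)$ \cite{KMM}. We set $G=c=\hbar=1$, so the Planck mass is $M_p=1$. Theory suggests that $\alpha$ is positive and of order one, and a positive $\alpha$ keeps the Hawking temperature finite \cite{ACS}.

White dwarfs appear to object to this choice. Rashidi \cite{rashidi} showed that for any $\alpha>0$ their Newtonian mass is unbounded. Ong \cite{ong} argued from an energy balance that $\alpha<0$ restores the Chandrasekhar limit and still keeps the Hawking temperature finite, and he left the general relativistic problem open. Later remedies use a cosmological constant \cite{ongyao}, a cutoff at neutronization \cite{MN18}, or a field-dependent sign of $\alpha$ \cite{dulong}.

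The closest work to ours is that of Mathew and Nandy \cite{MN}. They integrated the Tolman--Oppenheimer--Volkoff (TOV) equations numerically, and found that for $\alpha<5.38\times10^{39}$ the mass has a local maximum near $1.42M_\odot$, where an instability sets in. They concluded that the Chandrasekhar limit holds in this range. They also estimated the mass at infinite central pressure by treating the star as uniform. Related studies of other GUPs are \cite{gregoris,bernaldez}. A local maximum, however, does not bound the stars beyond it. For $\alpha\sim1$ the Newtonian divergence comes from Planckian central densities, so one needs an estimate that covers the whole sequence of equilibria. We supply such an estimate here.

We use the model of \cite{MN}. The GUP multiplies the density of states by $w(p)=(1+\alpha p^2)^{-3}$ \cite{chang}, with $p<|\alpha|^{-1/2}$ if $\alpha<0$. Let $m_B$ be the nuclear rest mass per electron, let $E=\sqrt{p^2+m_e^2}$, and assume $0<m_e\leqslant10^{-3}m_B$. The electron number density, total energy density and pressure are
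\begin{equation}\label{eos}
(n,\ \e,\ P)=\frac1{\pi^2}\int_0^{p_F}\big(1,\ m_B+E,\ E_F-E\big)\,w(p)\,p^2dp .
\end{equation}
For $\alpha>0$, $\e$ increases to a finite value $\e_\infty$ as $p_F\to\infty$, while $P\to\infty$. A \emph{star} is a solution of the TOV equations
\begin{equation}\label{tov}
\frac{dm}{dr}=4\pi r^2\e,\qquad \frac{dP}{dr}=-\frac{(\e+P)(m+4\pi r^3P)}{r(r-2m)}
\end{equation}
with a regular center, continued until $P\to0$. Its mass $M$ is the final value of $m$. Let $\Mm(\alpha)$ be the supremum of $M$ over all central densities, and let
\begin{equation}
\Ch=\frac{\omega\sqrt{3\pi}}{2m_B^2},\qquad \omega=2.0182\ldots,
\end{equation}
be the Chandrasekhar mass. Our main result is the following.

\begin{theorem}\label{main}
There is a number $\alpha_c$, with
\begin{equation}\label{window}
4\,(M_p/m_B)^2\leqslant\alpha_c<5.8\,(M_p/m_B)^2,
\end{equation}
such that $\Mm(\alpha)\leqslant\Ch$ if and only if $\alpha\leqslant\alpha_c$. Moreover:
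\begin{enumerate}
\item[(a)] If $\alpha\leqslant4(M_p/m_B)^2$, every star has $M<\Ch$.
\item[(b)] For $\alpha>0$, $\Mm$ is finite and nondecreasing. It is at least $M_\infty:=\frac49(3\pi\e_\infty)^{-1/2}$, and $\Mm/M_\infty\to1$ as $\alpha\to\infty$.
\item[(c)] For $\alpha>0$, every mass in $(0,\Mm)$ is attained by a star with no growing radial mode.
\end{enumerate}
\end{theorem}

With two nucleons per electron, $m_B\approx1.863$~GeV and $(M_p/m_B)^2\approx4.29\times10^{37}$, which gives the numbers in the abstract. On the way we prove a bound that does not depend on the form of the GUP (Theorem~\ref{core}). All the arguments are analytic, and the only numerical input is the classical constant $\omega$.

\section{The Undeformed Principle and the Lane--Emden Star}

We begin with the standard Newtonian star \cite{chandrabook}, written in a form that can serve as a barrier for relativistic stars. For $P=K\rho^{4/3}$ one has $\rho\propto\theta^3$ and $r\propto\xi$, where $\theta(\xi)$ is the Lane--Emden function of index $3$. The total mass is
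\begin{equation}
M_K=\frac{4\omega}{\sqrt\pi}K^{3/2}
\end{equation}
for every central density. Undeformed ultra-relativistic electrons have $K=K_0:=(3\pi^2)^{1/3}/(4m_B^{4/3})$, and $M_{K_0}=\Ch$.

Throughout, a prime denotes $d/dm$. Put $Z(m)=K^3r^4P$. The equations $r'=1/(4\pi r^2\rho)$ and $P'=-m/(4\pi r^4)$ give
\begin{equation}\label{Z}
\frac{4\pi}{K^3}Z'=4Z^{1/4}-m,\qquad \frac{4\pi}{K^3}\frac{\xi'}{\xi}=Z^{-3/4}.
\end{equation}
The function $Z$ is positive on $(0,M_K)$ and vanishes at both ends. Near the center, $Z$ is of order $m^{4/3}$ and $\xi$ is of order $m^{1/3}$.

\begin{lemma}\label{barrier}
Let $Y>0$ be continuously differentiable for $m_0<m<M$ and continuous at $m_0$, with
\begin{equation}\label{ineq}
\frac{4\pi}{K^3}Y'<4Y^{1/4}-m .
\end{equation}
Suppose that either (i) $m_0=0$ and $Y=O(m^{4/3})$, or (ii) $m_0>0$, $Y(m_0)>0$, and at $m_0$
\begin{equation}\label{triangle}
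\mathcal U+\frac95\mathcal V\leqslant3,\qquad\text{where}\quad \mathcal U:=\frac{4\pi Y^{3/4}}{K^3m},\quad \mathcal V:=\frac{m}{4Y^{1/4}} .
\end{equation}
Then $M<M_K$.
\end{lemma}

\begin{proof}
We first show that (ii) implies $m_0<M_K$ and $Y(m_0)<Z(m_0)$. The map $(m,Y)\mapsto(\mathcal U,\mathcal V)$ is a homeomorphism of the open quadrant. On the triangle (\ref{triangle}),
\[
\omega^2(m/M_K)^2=\mathcal U\mathcal V^3\leqslant\tfrac34\left(\tfrac54\right)^3<\omega^2,
\]
so $m<M_K$ there. On the graph $Y=Z(m)$, $\mathcal U$ and $\mathcal V$ are the usual homology variables $d\ln m/d\ln\xi$ and $-d\ln\theta/d\ln\xi$. They obey
\[
\frac{d\,\mathcal U}{d\ln\xi}=\mathcal U(3-\mathcal U-3\mathcal V),\qquad \frac{d\mathcal V}{d\ln\xi}=\mathcal V(\mathcal U+\mathcal V-1).
\]
For $\Delta=\mathcal U+\frac95\mathcal V-3$ these equations give
\[
\frac{d}{d\ln\xi}\left(m\theta^{3/5}\Delta\right)=\frac{18}{25}\,m\theta^{3/5}\mathcal V^2>0 .
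\]
Hence $\Delta>0$, and the graph misses the triangle. The triangle is connected, so $Y-Z(m)$ has one sign on it. This sign is negative, because the triangle contains points with $\mathcal U=1$ and $m\to0$, whereas $\mathcal U\to3$ on the graph as $m\to0$.

In both cases, therefore, $(Z-Y)/\xi$ has a nonnegative limit at $m_0$. By (\ref{Z}), (\ref{ineq}) and concavity of the fourth root,
\[
\frac{4\pi}{K^3}(Z-Y)'>4\left(Z^{1/4}-Y^{1/4}\right)\geqslant Z^{-3/4}(Z-Y).
\]
So $(Z-Y)/\xi$ is strictly increasing. If $M\geqslant M_K$, this contradicts $Y>0$ and $Z\to0$ as $m\to M_K$.
\end{proof}

\section{How General Relativity Restores the Chandrasekhar Limit}

Consider first any equation of state for which $\e$ is a positive, continuous, nondecreasing function of $P>0$. Define
\begin{equation}
y=\sqrt{1-\frac{2m}r},\quad U=\frac{4\pi r^3\e}m,\quad \sigma=\frac P\e,\quad \eta=U\sigma,\quad N=\frac{m+4\pi r^3P}{r-2m}.
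\end{equation}
The density does not increase outward, so $U\leqslant3$ and $m/r^3$ is nonincreasing.

We recall Buchdahl's inequality in its interior form \cite{buchdahl,wald}. The lapse $\zeta$ satisfies $d\ln\zeta/d\ln r=N$ and
\[
\frac d{dr}\left(\frac yr\frac{d\zeta}{dr}\right)=\frac\zeta y\frac d{dr}\left(\frac m{r^3}\right)\leqslant0 .
\]
Consequently
\[
\zeta(r)>\frac yr\frac{d\zeta}{dr}\int_0^r\frac{x\,dx}{\sqrt{1-2m(r)x^2/r^3}}=\frac{\zeta Ny}{1+y}.
\]
Since $N=(1-y^2)(1+\eta)/(2y^2)$, it follows that
\begin{equation}\label{buch}
y>\frac{1+\eta}{3+\eta}>\frac13,\qquad N<4 .
\end{equation}

The main step is the choice of a relativistic replacement for $Z$. Let $\Pi(P)$ be a positive $C^1$ function with $\Pi\leqslant K\e^{4/3}$, and set
\begin{equation}
Y=K^3r^3(r-km)\,\Pi,\qquad k=\frac{19}{10},\qquad \chi=\left(1-\frac{km}r\right)^{1/4}.
\end{equation}
Write $s=\Pi/\e$ and
\begin{equation}
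T=(1+\sigma)(1+\eta)\frac{d\Pi}{dP},\qquad g=\frac{\chi^4}{y^2}=\frac{19+y^{-2}}{20},\qquad A=k\left(3-\frac4{1+\chi+\chi^2+\chi^3}\right).
\end{equation}
The TOV equations give
\[
\frac{4\pi}{K^3}Y'=-mgT+s\,(4r-3km-kmU).
\]
Also $Y^{1/4}\geqslant r\chi s$ and $r(1-\chi)=km/(1+\chi+\chi^2+\chi^3)$. Therefore
\begin{equation}\label{Phi}
4Y^{1/4}-m-\frac{4\pi}{K^3}Y'\geqslant m(\Phi-1),\qquad \Phi:=gT+s(A+kU).
\end{equation}
\emph{Thus (\ref{ineq}) holds wherever $\Phi>1$.} When matter becomes incompressible, $T$ may tend to zero, but the second term of $\Phi$ does not. That term has no Newtonian counterpart.

We have $\chi^4=(1+19y^2)/20$. So $\chi>0.628$ by (\ref{buch}), and $\chi>0.732$ if $y\geqslant1/2$. As $A$ increases with $\chi$, every point of a star falls into one of two cases:
\begin{equation}\label{cases}
\begin{array}{llll}
\text{I}\ \ (y\geqslant1/2):\quad& g\geqslant1,\quad& A>2.84;&\\[2pt]
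\text{II}\ (y<1/2):& g>1.15,\quad& A>2.35,\quad&\eta<1 .
\end{array}
\end{equation}

Our first application leaves the core of the star arbitrary. Splitting a star into an unknown core and a known envelope is an idea from neutron star mass bounds \cite{rhoades,hartle}, where the envelope is integrated numerically. Here the bound comes out as exactly the Newtonian mass $M_K$.

\begin{theorem}\label{core}
Suppose that $P\leqslant K\e^{4/3}$ at those points of a star where $\e\leqslant\e_*:=(7K)^{-3}$. Then $M<M_K$.
\end{theorem}

\begin{proof}
Let $P_*=K\e_*^{4/3}$. In the region $P\leqslant P_*$ we have $P\leqslant K\e^{4/3}$, whether or not $\e\leqslant\e_*$. Take $\Pi=P$ there. Then $\Phi>T>1$. If this region is the whole star, apply Lemma~\ref{barrier}(i). Otherwise, at its inner edge $\e\geqslant\e_*$ and $Y^{1/4}=r\chi/7$, so
\[
\mathcal U+\frac95\mathcal V\leqslant3\chi^3+\frac{63}{38}\,\frac{1-\chi^4}\chi .
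\]
The right side is at most $3$ when $\chi+\chi^2+\chi^3\geqslant21/17$, which holds for $\chi>0.628$. Now apply Lemma~\ref{barrier}(ii).
\end{proof}

The number $7$ cannot be replaced by $10$. Uniform stars of density just above $(10K)^{-3}$ reach masses above $4.57K^{3/2}$, while $M_K<4.56K^{3/2}$.

Theorem~\ref{core} covers a large class of uncertainty principles. \emph{Let $w\geqslant0$ in (\ref{eos}) be any locally integrable weight such that}
\begin{equation}\label{mild}
|\ln w(p)|\leqslant\frac12\ln\left(1+\frac p{m_B}\right)\qquad\text{for }p\leqslant\frac47m_B .
\end{equation}
\emph{Then every star has $M<\Ch$.} To see this, let $p_F\leqslant4m_B/7$, and let $J>1$ be the mean of $(1+p/m_B)^{1/2}$ over $[0,p_F]$ with weight $p^2$. Then $\e\geqslant m_Bp_F^3J/(3\pi^2)$. Next, $E_F-E\leqslant p_F-p$, and the latter decreases with $p$, so Chebyshev's integral inequality gives $P\leqslant p_F^4J/(12\pi^2)$. Hence $P\leqslant K_0\e^{4/3}$. At $p_F=4m_B/7$ we already have $K_0\e^{1/3}>1/7$, so Theorem~\ref{core} applies with $K=K_0$.

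We return to $w=(1+\alpha p^2)^{-3}$ and prove Theorem~\ref{main}(a). The case $\alpha\leqslant0$ is short. There $w$ is nondecreasing and $w\geqslant1$, so
\[
dP\leqslant n\,dp_F\leqslant\tfrac13p_F\,dn\leqslant\tfrac13(3\pi^2n)^{1/3}dn .
\]
Thus $P\leqslant K_0(m_Bn)^{4/3}\leqslant K_0\e^{4/3}$, and $M<\Ch$.

For $\alpha>0$, introduce
\begin{equation}
\delta=\frac1{m_B\sqrt\alpha},\qquad t=\sqrt\alpha\,p_F,\qquad v=\frac t{\sqrt{1+t^2}},\qquad u=\sqrt{1-v^2},
\end{equation}
and
\begin{equation}
\nu=3\int_0^1x^2\sqrt{1-v^2x^2}\,dx,\qquad j=4\nu-3u=3\int_0^1\frac{x^2dx}{\sqrt{1-v^2x^2}},\qquad D=\nu+\frac34\delta v .
\end{equation}
At $v=1$, $D$ equals $D_1=3\pi/16+3\delta/4$. The nonconstant Taylor coefficients in $v^2$ are negative for $\nu$ and positive for $j$. Together with $\nu(1)=3\pi/16>0.589$, this gives
\begin{equation}\label{series}
1-0.3v^2-0.111v^4\leqslant\nu\leqslant1-0.3v^2,\qquad j\geqslant1+0.3v^2\geqslant1.3v .
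\end{equation}
Let $\e_0$ and $P_0$ be the integrals (\ref{eos}) with $m_e=0$. Substituting $vx=\sqrt\alpha\,p/\sqrt{1+\alpha p^2}$, we find
\begin{equation}\label{massless}
3\pi^2n=\delta^3m_B^3v^3\nu,\qquad 3\pi^2\e_0=\delta^3m_B^4v^3D,\qquad 3\pi^2P_0=\delta^4m_B^4\frac{v^4j}{4u}.
\end{equation}
Since $p\leqslant E\leqslant p+m_e$, we have, with $q=10^{-3}$,
\begin{equation}\label{q}
\e_0\leqslant\e\leqslant(1+q)\e_0,\qquad P\geqslant P_0-q\e .
\end{equation}

Now assume $\alpha m_B^2\leqslant4$, that is, $\delta\geqslant1/2$. By (\ref{series}),
\begin{equation}\label{D1}
D\geqslant1\qquad\text{for }v\leqslant0.94 .
\end{equation}
Choose $K=K_0$ and $\Pi=K_0\e^{4/3}$ in the whole star. By Lemma~\ref{barrier}(i), it suffices to show that $\Phi>1$ everywhere. The chemical potential $\mu=m_B+E_F$ obeys $\mu\geqslant m_B(1+\delta t)$. From $d\e=\mu\,dn$, $dP=n\,d\mu$, $\e+P=\mu n$ and $dn/d\mu\geqslant w(p_F)p_F^2/\pi^2$, we obtain
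\begin{equation}\label{Ts}
T=(1+\eta)\frac{4K_0\mu^2}{3\e^{2/3}}\frac{dn}{d\mu}\geqslant(1+\eta)\frac{\mu^2u^4}{m_B^2}\left(\frac{\e_0}{\e D}\right)^{2/3},\qquad s\geqslant\frac{\delta vD^{1/3}}4 .
\end{equation}

\emph{Low momenta, $0<t\leqslant1/2$.} Since $\e\leqslant\mu n$, we have $\e D/\e_0\leqslant\mu/m_B$. So $T\geqslant(1+t/2)^{4/3}u^4\geqslant(1+2t/3)u^4\geqslant0.64$, and $s\geqslant v/8$. In case I this gives $\Phi\geqslant T+0.355v$. The same holds in case II, where the extra $0.15T$ exceeds the loss $0.49v/8$. Hence
\[
(1+t^2)^2\,\Phi\geqslant1+\tfrac23t+0.355\,t\left(1+\tfrac32t^2\right)>1+t+\tfrac12t^3\geqslant(1+t^2)^2 .
\]

\emph{High momenta, $t\geqslant1/2$.} The mean density is below $\e_\infty$, so $U\geqslant3\e/\e_\infty$ and $\eta\geqslant3P/\e_\infty$. By (\ref{massless}) and (\ref{q}),
\begin{equation}\label{Ueta}
U\geqslant\frac{3v^3D}{(1+q)D_1},\qquad \eta\geqslant\frac{\eta_0}{1+q}-3q,\qquad \eta_0:=\frac{3\delta v^4j}{4uD_1}.
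\end{equation}
In particular $1+\eta\geqslant(1-3q)(1+\eta_0)$. With (\ref{Ts}), this yields $\Phi\geqslant(1-4q)\Phi_0$, where
\begin{equation}
\Phi_0=g(1+\eta_0)u^2\,\frac{(u+\delta v)^2}{D^{2/3}}+\frac{\delta vD^{1/3}}4\left(A+\frac{3kv^3D}{D_1}\right).
\end{equation}
At fixed $v$, $g$ and $A$, both $\eta_0$ and $\Phi_0$ increase with $\delta$. Indeed $D$ and $\delta/D_1$ increase, and so does $(u+\delta v)/D$ because $\nu\geqslant u$. We may therefore put $\delta=1/2$ in $\eta_0$, $D$ and $\Phi_0$.

Then $D$ is concave in $v$, with end values $1$ and $D_1=0.96404\ldots$, and (\ref{series}) gives $D<1.1172$. So $\ell:=\frac13\ln D$ lies in $[-0.0123,\,0.037]$. In case II, (\ref{Ueta}) forces $\eta_0<1.005$. But $\eta_0$ increases with $v$ and exceeds $1.1$ at $v=0.94$. By (\ref{D1}), $\ell\geqslant0$ in case II.

From $t\geqslant1/2$ and $uv\leqslant1/2$ we get $0\leqslant v-u/2\leqslant v^3$. Thus $(u+v/2)^2=\frac54-(v-u/2)^2\geqslant\frac54-v^6$. Using also $(u+v/2)^2\geqslant2uv$ and $j\geqslant1.3v$,
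\[
(1+\eta_0)\left(u+\frac v2\right)^2\geqslant\frac54-v^6+\frac{3v^5j}{4D_1}\geqslant\frac54 .
\]
The inequality $e^x\geqslant1+x$, together with $3k/(8D_1)>0.739$, now gives
\begin{equation}
\Phi_0\geqslant\frac54g(1-2\ell)\,u^2+\frac A8(1+\ell)\,v+0.739(1+4\ell)\,v^4 .
\end{equation}
The right side is affine in $\ell$, so only the endpoints need checking. At each of them it is at least $a_1u^2+a_2v+a_3v^4$, with the coefficients listed below. Since $v\geqslant1-u^2/2-u^4/2$ and $v^4=(1-u^2)^2$, completing the square in $u^2$ gives
\[
a_1u^2+a_2v+a_3v^4\geqslant F:=a_2+a_3-\frac{(2a_3+a_2/2-a_1)^2}{4a_3-2a_2}.
\]
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\quad}c@{\quad}c@{\qquad}c}
\hline
case&$\ell$&$a_1$&$a_2$&$a_3$&$F$ exceeds\\ \hline
I&$-0.0123$&1.28&0.35&0.70&1.008\\
I&$0.037$&1.15&0.36&0.84&1.009\\
II&$0$&1.43&0.29&0.73&1.006\\
II&$0.037$&1.33&0.30&0.84&1.049\\ \hline
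\end{tabular}
\end{center}
Hence $\Phi>0.996\times1.006>1$. This proves Theorem~\ref{main}(a): \emph{for $\alpha\leqslant4(M_p/m_B)^2$, no central density produces a star as heavy as $\Ch$.}

\section{How a Large Parameter Breaks the Limit}

From now on $\alpha>0$. Since $P/\e^{4/3}\to0$ at low density, the hypothesis of Theorem~\ref{core} holds for all stars once $K$ is large enough. So \emph{$\Mm$ is finite}. The same theorem with small $K$ shows that $M\to0$ as the central density tends to zero.

We use the standard fact that, for a smooth equation of state, each central pressure determines a unique regular solution of (\ref{tov}), which depends smoothly on the parameters where $P>0$ (see \cite{rendall}). By (\ref{buch}) it continues until $P\to0$. The function $h=\ln[\mu/(m_B+m_e)]$ obeys
\begin{equation}\label{h}
\frac{dh}{dr}=-\frac Nr,\qquad -h'=\frac{1/U+\sigma}{r-2m},
\end{equation}
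and $\e$ is of order $h^{3/2}$ at low density. The radius $R$ is finite, since otherwise $h\geqslant\text{const}/r$ at large $r$ and the mass would diverge. As $dh/dr<0$ at the surface, $R$, $M$ and the profile $h(m)$ depend continuously on $\alpha$ and on the central Fermi momentum.

\emph{Heavy stars exist.} Put $z=r^4P$. The TOV equations give
\begin{equation}\label{z}
4\pi z'=r\sigma(4-N)-rN,\qquad r\sigma=\frac{4\pi z}{mU},\qquad rN=\frac{m+4\pi z/r}{1-2m/r}.
\end{equation}
Every $\bar M<M_\infty$ is the mass of an interior Schwarzschild solution with uniform density $\e_\infty$ and finite central pressure \cite{wald}. Mark its variables by bars, and take a GUP star with a larger central pressure. Then $z>\bar z$ for small $m$, while $r>\bar r$ and $U\leqslant3=\bar U$ at every common $m>0$.

At a first point where $z=\bar z>0$, we would have $r\sigma\geqslant\bar r\bar\sigma$, $rN<\bar r\bar N$ and $N<\bar N<4$. By (\ref{z}) this means $z'>\bar z'$, which is impossible at a first contact. So $z$ cannot vanish before $\bar z$ does, and $M\geqslant\bar M$. With $b=\alpha m_B^2$, Eqs.~(\ref{massless}) and (\ref{q}) then give
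\begin{equation}\label{lower}
\frac{\Mm}{\Ch}\geqslant\frac{M_\infty}{\Ch}\geqslant\frac{8}{9\omega\sqrt{3(1+q)\delta^3D_1}}>0.254\,b^{3/4}\left(\frac{3\pi}{16}+\frac3{4\sqrt b}\right)^{-1/2}.
\end{equation}
The last expression exceeds $1$ at $b=5.8$.

To show that there is a single threshold, and that the heavy stars can be stable, we need two lemmas.

\begin{lemma}\label{moment}
At fixed $p_F$, the quantity $(\e+3P)\e^{-2/3}$ is strictly decreasing in $\alpha>0$.
\end{lemma}

\begin{proof}
Use the variable $x$ introduced before (\ref{massless}), and put $u_x=\sqrt{1-v^2x^2}$. Then $p/p_F=xu/u_x$, $wp^2dp\propto u_xx^2dx$, and $-\alpha\,\partial_\alpha w=3v^2x^2w$. So we must show that $\langle x^2\rangle_1>\frac23\langle x^2\rangle_2$, where the means over $[0,1]$ have the weights
\[
f_1=(m_B+3E_F-2E)u_xx^2,\qquad f_2=(m_B+E)u_xx^2 .
\]
The ratio $f_2/x^3\propto(m_B+E)/p$ is decreasing. So $\langle x^2\rangle_2$ is at most the mean for the weight $x^3$, which is $2/3$. Next,
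\[
\frac{f_1}{x^2(1-x)^{2/3}}\propto\frac{m_B+3E_F-2E}{3p_F-2p}\cdot\frac{3u_x-2ux}{(1-x)^{2/3}} .
\]
The first factor increases with $p$, because its numerator exceeds its denominator and falls more slowly. For the second, set $\tau=u/u_x\in(0,1]$ and use $v^2(1-x^2)=u_x^2(1-\tau^2)$. Its derivative has the sign of
\begin{align*}
&(1+x)(6-6\tau+2\tau x)-9x(1-\tau^2)\\
&\qquad=6(1-\tau)(1-x)^2+(9-16\tau+9\tau^2)\,x(1-x)+(3-8\tau+9\tau^2)\,x^2\geqslant0 .
\end{align*}
So $\langle x^2\rangle_1$ is at least the mean for the weight $x^2(1-x)^{2/3}$, which is $54/119>4/9$.
\end{proof}

\begin{lemma}\label{sweep}
Let $0<\alpha_1\leqslant\alpha_2$. Fix a star for $\alpha_1$, with central Fermi momentum $p_1$, mass $M_1$ and profile $h_1(m)$. Suppose that every star for $\alpha_2$ with central Fermi momentum $p_c<p_1$ has mass $M_2(p_c)<M_1$. Then each of these stars has $h_2(m)<h_1(m)$ on $[0,M_2(p_c)]$.
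\end{lemma}

\begin{proof}
The set of $p_c\in(0,p_1)$ for which the conclusion holds is open and contains all small $p_c$. We show that it is closed. At a limit point, $h_2\leqslant h_1$, with strict inequality at both ends of $[0,M_2]$. Suppose that equality holds at an interior point $m_0$. Then $h_1'=h_2'$ there, and the two stars have the same $p_F$.

Let $\lambda^3=\e_1/\e_2\geqslant1$ at $m_0$. The ratio of the two densities at equal $p_F$ is nondecreasing in $p_F$, because the ratio of the two weights $w$ is nondecreasing in $p$. Hence $\e_1(m)\geqslant\lambda^3\e_2(m)$ for $m\leqslant m_0$, strictly near the center. From $r^3=(3/4\pi)\int dm/\e$ we get $r_2>\lambda r_1$ and $U_2>U_1$ at $m_0$.

Lemma~\ref{moment} gives $\frac13+\sigma_2\leqslant\lambda(\frac13+\sigma_1)$. As $1/U_1\geqslant1/3$, it follows that
\[
1/U_2+\sigma_2<\lambda(1/U_1+\sigma_1),\qquad r_2-2m_0>\lambda(r_1-2m_0).
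\]
By (\ref{h}), $|h_2'|<|h_1'|$ at $m_0$, a contradiction.
\end{proof}

\emph{There is a single threshold.} Suppose that $\alpha_1<\alpha_2$ and that some star for $\alpha_1$ is heavier than $\Mm(\alpha_2)$. Let $p_c\to p_1$ in Lemma~\ref{sweep}. We obtain two stars with $h_2\leqslant h_1$ and $h_2(0)=h_1(0)$. Near the center, however,
\[
h(m)=h(0)-\frac{2\pi}3(\e_c+3P_c)\left(\frac{3m}{4\pi\e_c}\right)^{2/3}+o(m^{2/3}),
\]
so Lemma~\ref{moment} gives $h_2>h_1$ for small $m>0$. This contradiction shows that $\Mm$ is nondecreasing. The set of $\alpha$ with $\Mm>\Ch$ is open by continuous dependence, so it is an interval $(\alpha_c,\infty)$. Part (a) and (\ref{lower}) place $\alpha_c$ in the range (\ref{window}).

\emph{The heavy stars can be stable.} Given $0<M_1<\Mm$, let $p_1$ be the least central Fermi momentum that yields the mass $M_1$. Lemma~\ref{sweep} applies with $\alpha_1=\alpha_2$. It shows that the stars with $p_c<p_1$ have smaller density, and so larger radius, at each enclosed mass. Therefore
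\[
\dot m(r):=\left.\frac{\partial m(r;p_c)}{\partial p_c}\right|_{p_c=p_1}\geqslant0\qquad(0<r<R),
\]
and $\dot m>0$ near the center.

A radial displacement $X(r)$ of frequency $\Omega$ obeys Chandrasekhar's equation \cite{chandra64,BTM}. For $\psi=r^2X/\zeta$ it has the form
\begin{equation}\label{SL}
\partial_r(\mathcal P\,\partial_r\psi)+(\mathcal Q+\Omega^2\mathcal W)\psi=0,\qquad \mathcal P=\frac{\zeta^3(\e+P)}{yr^2}\frac{dP}{d\e},\qquad\mathcal W>0 .
\end{equation}
Its modes have real $\Omega^2$, are $O(r^3)$ at the center, and are bounded at the surface. The displacement changes $m(r)$ by $-4\pi r^2(\e+P)X$, and at $\Omega=0$ Eq.~(\ref{SL}) is the linearization of (\ref{tov}). So $\psi_0=\dot m/[\zeta(\e+P)]$ is a nonnegative solution with $\Omega=0$. It is strictly positive on $(0,R)$, since a zero would be a double zero.

For any real mode $\psi$ and any smooth cutoff $\varphi$ supported in $(0,R)$, integration by parts gives Jacobi's identity
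\[
\Omega^2\!\int\mathcal W\varphi^2\psi^2dr+\int\mathcal P(\partial_r\varphi)^2\psi^2dr=\int\mathcal P\psi_0^2\left[\partial_r\!\left(\frac{\varphi\psi}{\psi_0}\right)\right]^2dr\geqslant0 .
\]
Now $\mathcal P\psi^2$ is $O(r^4)$ at the center and $O((R-r)^{5/2})$ at the surface. We can thus let $\varphi\to1$ with the second integral tending to zero. Hence $\Omega^2\geqslant0$, which proves part (c).

\emph{The limit $\alpha\to\infty$.} Fix $v_*<1$ and call the region $v\geqslant v_*$ the core. Let $r_0,m_0,z_0$ be the values at its edge, all zero if there is no core, and let $\hat\e$ be the density at $v=v_*$. From $\frac{4\pi}3\hat\e r_0^3\leqslant m_0\leqslant\frac49r_0$ we get $r_0^2\leqslant1/(3\pi\hat\e)$ and $m_0^2\leqslant M_\infty^2\e_\infty/\hat\e$.

As $\delta\to0$, the kinetic energy per electron is $O(\delta)$, and so is $\sigma$ at the edge of the core. Therefore
\[
\frac{\e_\infty}{\hat\e}\to\frac{\nu(1)}{v_*^3\nu(v_*)},\qquad z_0=o(M_\infty^2).
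\]
Outside the core, (\ref{massless}) gives $P\leqslant P_0\leqslant K_1\e^{4/3}$ with $K_1$ independent of $\alpha$. So (\ref{z}) gives $4\pi z'\leqslant4K_1^{3/4}z^{1/4}-m$. Dropping $-m$ shows that $z^{3/4}\leqslant z_0^{3/4}+O(M)$. Keeping it and integrating to the surface then gives
\[
M^2\leqslant m_0^2+8\pi z_0+O\big(Mz_0^{1/4}+M^{4/3}\big),
\]
uniformly over all stars. Since $M_\infty\to\infty$, we get $\limsup(\Mm/M_\infty)^2\leqslant\nu(1)/[v_*^3\nu(v_*)]$. Letting $v_*\to1$ completes part (b), and with it Theorem~\ref{main}. In particular, the uniform-density estimate of \cite{MN} is asymptotically exact, and $\Mm$ grows like $\alpha^{3/4}$.

\section{Discussion: The Size of the GUP Parameter}

We have shown that the Chandrasekhar limit holds at all central densities exactly when $\alpha\leqslant\alpha_c$, with $\alpha_c\sim2\times10^{38}$. This range contains every negative $\alpha$, so the proposal of \cite{ong} does protect the limit. It also contains $\alpha\sim1$, and all values allowed by the laboratory bound $\alpha\lesssim10^{21}$ of \cite{das}. \emph{The existence of the Chandrasekhar limit therefore does not fix the sign of $\alpha$.} The usual positive sign avoids both of the infinities discussed in \cite{ong}.

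The scale of $\alpha_c$ has a simple explanation. A positive GUP parameter makes matter incompressible at the density $\e_\infty$. Newtonian gravity allows any amount of such matter, while general relativity allows only about $\e_\infty^{-1/2}$. This is comparable to $\Ch$ only when the GUP momentum $M_p/\sqrt\alpha$ comes down to the nucleon mass. The proof shows that a smaller incompressible core cannot carry an envelope heavy enough to make up the difference. By (\ref{mild}), the conclusion is independent of how the density of states behaves above about $1.06$~GeV.

Our threshold measures something different from the value $5.38\times10^{39}$ of \cite{MN}, at which the first turning point disappears. Between the two values that turning point exists, but it is not a mass limit, even among radially stable stars. By (\ref{lower}) and Theorem~\ref{main}(c), there are stars with no growing radial mode and $M>3\Ch$ at $\alpha=10^{39}$, and with $M>11\Ch$ at $\alpha=5\times10^{39}$.

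These results concern the idealized model in which the puzzle was posed. It has cold free electrons, no electron capture, and undeformed Einstein equations. Its heavy stars near $\alpha_c$ reach nuclear densities, and its sound speed is unbounded, so we do not offer them as astrophysical candidates. Our stability statement is linear and radial. Finally, we have located $\alpha_c$ only to within a factor of $1.45$, and its precise value remains to be found.

\end{document}
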